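\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\usepackage[total={15cm,22.5cm}]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\PP}{{\cal P}}
\newcommand{\EE}{{\cal E}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{An elementary proof of the Alon--Krivelevich--Samotij theorem
on hereditary properties in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Alon, Krivelevich and Samotij showed that, for fixed $p\in(0,1)$, a largest
subgraph of $G(n,p)$ with a given non-trivial hereditary property typically
keeps a $1-\frac{1}{k-1}+o(1)$ fraction of the edges, where $k$ is the least
chromatic number of a graph without the property. We give a short proof that
uses only the union bound and the inequalities of Jensen and Hoeffding.
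It also shows that the error term is polynomially small in $n$.
\end{abstract}

\section{Introduction}

A graph property $\PP$ is \emph{hereditary} if it is closed under taking
induced subgraphs, and \emph{non-trivial} if all edgeless graphs have it but
some graph does not. For such a property, write $k(\PP)\ge2$ for the least
chromatic number of a graph outside $\PP$, and $\ex(G,\PP)$ for the largest
size of a subgraph of $G$ lying in $\PP$. An event holds \emph{whp} if its
probability tends to $1$ as $n\to\infty$. The purpose of this note is to give
a simple proof of the following result.

\begin{theo}[Alon, Krivelevich and Samotij~\cite{AKS}]
\label{t11}
If $\PP$ is a non-trivial hereditary property, $k=k(\PP)$, and $p\in(0,1)$ is
fixed, then whp
\[
\ex(G(n,p),\PP)=\left(1-\frac{1}{k-1}+o(1)\right)p\binom n2 .
\]
\end{theo}

It is noted in~\cite{AKS} that $p$ and $1-p$ may be allowed to decay like a
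small power of $n$. Our argument covers such a range as well, and bounds the
error term at no extra cost.

\begin{theo}
\label{t12}
For every non-trivial hereditary property $\PP$ there is $c>0$ such that, if
$k=k(\PP)$ and $n^{-c}\le p=p(n)\le 1-n^{-c}$, then whp
\[
\ex(G(n,p),\PP)=\left(1-\frac{1}{k-1}+O(n^{-c})\right)p\binom n2 .
\]
\end{theo}

The proof in~\cite{AKS} rests on a supersaturated form of the sparse random
Tur\'an theorem of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}. That
theorem supplies a fixed graph with the required extremal behavior, and a
martingale estimate and double counting then transfer the behavior to $G(n,p)$.
A second route, through Szemer\'edi's Regularity Lemma, is indicated there
without details. For $k=2$ and fixed $p$, a polynomial error term was
asked for in~\cite{AKS} and obtained by Clifton, Liu, Mattos and
Zheng~\cite{CLMZ} and by Fox, Nenadov and Pham~\cite{FNP}. We have not found
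such an error term for $k\ge3$ in the literature.

The proof below needs no transference theorem and no regularity lemma, and it
does not even use the theorems of Tur\'an or of Erd\H{o}s and Stone~\cite{ES}.
It is built on one observation. Sample a few vertices, and condition on some of
their pairs being edges of an arbitrary subgraph of $G=G(n,p)$. Then the
\emph{other} pairs still behave like independent edges of $G$, each present
with probability $p$. We use this once to find many cliques in the subgraph,
and once more to make a copy of a forbidden graph induced.

The individual devices are known, and the contribution lies in combining them.
The observation is proved by the usual edge-by-edge argument for counting
lemmas, see~\cite[Chapter~10]{Lo}. A related device, fixing all but two vertices
in order to turn an edge into a non-edge, appears in~\cite{CLMZ}.
Passing to a subgraph of large minimum degree is a standard opening of proofs
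of the Erd\H{o}s--Stone theorem, used for pseudorandom hosts in~\cite{AHS}, and
blowing up cliques by convexity goes back to Erd\H{o}s~\cite{Er}. Tur\'an-type
theorems in much sparser pseudorandom hosts were proved by Sudakov, Szab\'o and
Vu~\cite{SSV} and by Conlon, Fox and Zhao~\cite{CFZ}, among others.

Section~2 contains the whole proof, and Section~3 a few comments on it.

\section{The proof}

As in~\cite{AKS}, the lower bound comes from a random coloring. Color the
vertices of a graph $G$ independently and uniformly with $k-1$ colors, where
$k=k(\PP)$, and keep the edges whose ends differ in color. The resulting graph
is $(k-1)$-colorable, hence in $\PP$, and taking expectations gives
\begin{equation}
\label{lower}
\ex(G,\PP)\ge\left(1-\frac1{k-1}\right)|E(G)|.
\end{equation}

The upper bound follows from a deterministic statement. For $A,B\subseteq V(G)$,
not necessarily disjoint, let $e_G(A,B)$ count the ordered pairs
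$(a,b)\in A\times B$ with $ab\in E(G)$.

\begin{prop}
\label{main}
Let $L$ be a graph with $\ell$ vertices and chromatic number $k\ge2$, let
$C=k^2\ell^k+\ell^2+3$, and let $\delta>0$ be sufficiently small in terms of $L$.
Suppose that $\delta\le p\le1-\delta$, and that $G$ is a graph on
$n\ge\delta^{-C}$ vertices with
\begin{equation}
\label{disc}
\bigl|e_G(A,B)-p|A||B|\bigr|\le\delta^Cn^2
\qquad\text{for all }A,B\subseteq V(G).
\end{equation}
Then every subgraph $G'$ of $G$ with at least
$\bigl(1-\frac1{k-1}+3\delta\bigr)pn^2/2$ edges has an induced copy of~$L$.
\end{prop}

We first make the observation from the introduction precise. Let $G$
satisfy~\eqref{disc}, and let $H$ be any subgraph of $G$ whose vertex set $U$
has size at least $\delta n$. Given a graph $F$, choose independent uniformly
random vertices $x_v\in U$, one for each $v\in V(F)$. Let $\EE_F$ be the event
that $x_ux_v\in E(H)$ for all $uv\in E(F)$, and put $t(F)=\Pr(\EE_F)$.
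We set $\eta=\delta^{C-2}$, and write $a=b\pm d$ for $|a-b|\le d$.

\begin{lemma}
\label{count}
For every set $S$ of $s$ pairs of distinct non-adjacent vertices of $F$,
\begin{align}
\Pr\bigl(\EE_F\text{ and }x_ux_v\in E(G)\text{ for all }uv\in S\bigr)
 &=p^s\,t(F)\pm s\eta, \label{in}\\
\Pr\bigl(\EE_F\text{ and }x_ux_v\notin E(G)\text{ for all }uv\in S\bigr)
 &=(1-p)^s\,t(F)\pm s\eta. \label{out}
\end{align}
\end{lemma}

\begin{proof}
Start from $\EE_F$ and impose the $s$ further conditions one at a time. Let
$\EE$ be the event obtained so far and $uv$ the next pair. Fix $x_w$ for all
$w\ne u,v$. No condition in $\EE$ involves both $x_u$ and $x_v$, so $\EE$ now
says that $x_u\in A$ and $x_v\in B$, for some possibly empty $A,B\subseteq U$.
Its conditional probability is $|A||B|/|U|^2$, and this becomes
$e_G(A,B)/|U|^2$ if we also require $x_ux_v\in E(G)$. As
$\delta^Cn^2/|U|^2\le\eta$, applying~\eqref{disc} and averaging gives
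\[
\Pr\bigl(\EE\text{ and }x_ux_v\in E(G)\bigr)=p\Pr(\EE)\pm\eta .
\]
Subtracting from $\Pr(\EE)$ gives the same estimate for $x_ux_v\notin E(G)$,
with $1-p$ in place of $p$. Both claims follow after $s$ steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Put $\theta=1-\frac1{k-1}+\delta$.

\medskip\noindent\emph{Step 1: minimum degree.}
Starting from $G'$, repeatedly delete a vertex of degree less than $\theta pm$,
where $m$ is the current number of vertices, for as long as possible. This
removes at most $\theta p(1+\dots+n)\le(\theta+\delta)pn^2/2$ edges, so at
least $\delta pn^2/2\ge(\delta n)^2/2$ edges survive. We are left with an
induced subgraph $H=G'[U]$ that has $|U|\ge\delta n$ and minimum degree at least
$\theta p|U|$. From now on, $t$ and Lemma~\ref{count} refer to this $H$.

\medskip\noindent\emph{Step 2: many cliques.}
Let $1\le s\le k-1$, and choose $x_1,\dots,x_s,y\in U$ independently and
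uniformly. Let $R$ be the event that $x_1,\dots,x_s$ are pairwise adjacent in
$H$ and all are adjacent to $y$ in $G$. Let $R_i\subseteq R$ be the event that,
in addition, $x_iy\in E(H)$. By the minimum degree condition, the graph $K_s^+$
formed by $K_s$ and a pendant edge has $t(K_s^+)\ge\theta p\,t(K_s)$.
Apply~\eqref{in} to $K_s$ with an extra isolated vertex, and then to $K_s^+$,
recalling that $H\subseteq G$:
\[
\Pr(R)=p^st(K_s)\pm s\eta,\qquad
\Pr(R_i)\ge p^{s-1}t(K_s^+)-s\eta\ge\theta p^st(K_s)-s\eta .
\]
The events $R_1,\dots,R_s$ all occur exactly when $x_1,\dots,x_s,y$ are
pairwise adjacent in $H$. Hence, by the union bound,
\[
t(K_{s+1})\ge\Pr(R)-\sum_{i=1}^s\Pr(R\setminus R_i)
\ge\bigl(1-s(1-\theta)\bigr)p^st(K_s)-2k^2\eta .
\]
Here $1-s(1-\theta)=1-\frac{s}{k-1}+s\delta\ge\delta$ and
$p^s\ge\delta^{k-1}$, so $t(K_{s+1})\ge\delta^kt(K_s)-2k^2\eta$.
Since $t(K_1)=1$ and $\delta$ is small, we obtain
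\[
t(K_k)\ge\delta^{k(k-1)}-2k^3\eta\ge\delta^{k^2}.
\]

\medskip\noindent\emph{Step 3: many copies of $L$.}
Let $F'$ arise from a graph $F$ by replacing a vertex $v$ with $\ell$ pairwise
non-adjacent copies of it. If $Z$ is the probability of $\EE_F$ conditional on
all $x_w$ with $w\neq v$, then Jensen's inequality gives
$t(F')=\mathbb E[Z^\ell]\ge(\mathbb E Z)^\ell=t(F)^\ell$. Doing this to the $k$
vertices of $K_k$ in turn produces the complete $k$-partite graph with parts of
size $\ell$. That graph contains $L$, and therefore
\[
t(L)\ge t(K_k)^{\ell^k}\ge\delta^{k^2\ell^k}.
\]

\medskip\noindent\emph{Step 4: an induced copy.}
Apply~\eqref{out} with $F=L$ and with $S$ the set of all non-edges of $L$. With
probability at least
\[
(1-p)^{\ell^2}t(L)-\ell^2\eta\ge\delta^{C-3}-\ell^2\delta^{C-2},
\]
the map $v\mapsto x_v$ sends every edge of $L$ to an edge of $H$, and no
non-edge of $L$ to an edge of $G$. The map fails to be injective with probability
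at most $\ell^2/|U|\le\ell^2\delta^{C-1}$, which is smaller because $\delta$ is
small. So some injective map has both properties, and its image is an induced
copy of $L$ in $G'$.
\end{proof}

It remains to check~\eqref{disc} for the random graph. We use Hoeffding's
inequality~\cite{Ho}: a sum of $M$ independent random variables with values in
$[0,2]$ differs from its mean by $\lambda$ or more with probability at most
$2e^{-\lambda^2/(2M)}$.

\begin{proof}[Proof of Theorems~\ref{t11} and~\ref{t12}]
It suffices to prove Theorem~\ref{t12}. Choose $L\notin\PP$ with $\chi(L)=k$,
let $C$ be as in Proposition~\ref{main}, and put $c=1/(3C)$ and
$\delta=n^{-c}$. Thus $\delta^{C}=n^{-1/3}$.

Let $G=G(n,p)$. For given $A$ and $B$, the quantity $e_G(A,B)$ is a sum of
$\binom n2$ independent random variables with values in $[0,2]$, and its mean is
$p|A||B|\pm n$. Taking $\lambda=n^{5/3}/2$ and summing over the $4^n$ choices
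of $(A,B)$, we see that for large $n$ condition~\eqref{disc} fails with
probability at most $4^n\cdot2e^{-n^{4/3}/4}=o(1)$.

Suppose that~\eqref{disc} holds. Since $\PP$ is hereditary, none of its members
has an induced copy of $L$, so Proposition~\ref{main} gives
\[
\ex(G,\PP)\le\left(1-\frac1{k-1}+3\delta\right)\frac{pn^2}2 .
\]
Also,~\eqref{disc} with $A=B=V(G)$ gives $|E(G)|\ge(1-\delta)pn^2/2$, and
so~\eqref{lower} provides the matching lower bound.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item
Randomness of $G$ enters only through~\eqref{disc}. Applying
Proposition~\ref{main} with an arbitrarily small constant $\delta$ shows that
Theorem~\ref{t11} holds for every quasirandom sequence of graphs of density
$p\in(0,1)$, in the sense of Chung, Graham and Wilson~\cite{CGW}. It is pointed
out in~\cite{FNP} that the regularity approach gives this extension too, but
with weak bounds. Here the dependence on the discrepancy is polynomial.

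\item
For fixed $p$, a reader willing to quote the Erd\H{o}s--Stone theorem can
replace Steps~1--3 by one averaging argument. Suppose that $H=G'$ has at least
$(1-\frac1{k-1}+\eps)pn^2/2$ edges. Sample a large constant number of vertices
of $H$, and condition on their forming a clique in $G$. By~\eqref{in}, this
event has probability $\Omega(1)$, and each sampled pair is an edge of $H$ with
conditional probability at least $1-\frac1{k-1}+\eps-o(1)$. So with probability
$\Omega(1)$ the sample has density above $1-\frac1{k-1}+\frac\eps2$ in $H$, and
hence contains $L$. Thus $t(L)=\Omega(1)$, and Step~4 finishes the proof.

\item
The exponent $c$ obtained here is very small. For $k=2$ and fixed $p$, far
better exponents, sharp in a number of cases, are given in~\cite{FNP}. For
$p\to0$, the transference theorems used in~\cite{AKS} work down to the
threshold $n^{-1/m_2(L)}$, where $m_2(L)$ is the $2$-density of $L$. The present
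argument does not reach that far.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AHS}
E.~Aigner-Horev, H.~H\`an and M.~Schacht,
\emph{Extremal results for odd cycles in sparse pseudorandom graphs},
Combinatorica \textbf{34} (2014), 379--406.

\bibitem{AKS}
N.~Alon, M.~Krivelevich and W.~Samotij,
\emph{Largest subgraph from a hereditary property in a random graph},
Discrete Math. \textbf{346} (2023), 113480.

\bibitem{CGW}
F.~R.~K.~Chung, R.~L.~Graham and R.~M.~Wilson,
\emph{Quasi-random graphs},
Combinatorica \textbf{9} (1989), 345--362.

\bibitem{CLMZ}
A.~Clifton, H.~Liu, L.~Mattos and M.~Zheng,
\emph{Subgraphs of random graphs in hereditary families},
arXiv:2405.09486.

\bibitem{CFZ}
D.~Conlon, J.~Fox and Y.~Zhao,
\emph{Extremal results in sparse pseudorandom graphs},
Adv. Math. \textbf{256} (2014), 206--290.

\bibitem{CG}
D.~Conlon and W.~T.~Gowers,
\emph{Combinatorial theorems in sparse random sets},
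Ann. of Math. \textbf{184} (2016), 367--454.

\bibitem{Er}
P.~Erd\H{o}s,
\emph{On extremal problems of graphs and generalized graphs},
Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{ES}
P.~Erd\H{o}s and A.~H.~Stone,
\emph{On the structure of linear graphs},
Bull. Amer. Math. Soc. \textbf{52} (1946), 1087--1091.

\bibitem{FNP}
J.~Fox, R.~Nenadov and H.~T.~Pham,
\emph{The largest subgraph without a forbidden induced subgraph},
arXiv:2405.05902.

\bibitem{Ho}
W.~Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Lo}
L.~Lov\'asz,
\emph{Large networks and graph limits},
American Mathematical Society, 2012.

\bibitem{Sch}
M.~Schacht,
\emph{Extremal results for random discrete structures},
Ann. of Math. \textbf{184} (2016), 333--365.

\bibitem{SSV}
B.~Sudakov, T.~Szab\'o and V.~H.~Vu,
\emph{A generalization of Tur\'an's theorem},
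J. Graph Theory \textbf{49} (2005), 187--195.

\end{thebibliography}

\end{document}
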